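\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\Rep}{\mathtt{computeRepresentatives}}
\newcommand{\Imp}{\mathtt{improveSolution}}
\newcommand{\Main}{\mathtt{computeParetoSet}}

\title{Computing Pareto Sets in Output-Polynomial Time under Small Relative Perturbations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Computing Pareto Sets in Output-Polynomial Time}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Design and analysis of algorithms}
\keywords{Pareto sets, output-polynomial time, smoothed analysis, multicriteria MST, treewidth, polygon aggregation}

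\begin{document}
\maketitle

\begin{abstract}
A basic question in multiobjective optimization is whether the Pareto set can be computed in time polynomial in its size. For most problems, the known algorithms are dynamic programs whose running time depends on the Pareto sets of subproblems, and these can be exponentially larger than the output. For the multiobjective spanning tree problem on general graphs, not even such a guarantee is known.

We show that output-polynomial time is possible, with no dependence on subproblems, once every cost coefficient is subject to a small \emph{relative} perturbation. The coefficients may differ by arbitrary factors, so the perturbed Pareto set can still be exponentially large. The result holds for any constant number of linear objectives and for every 0/1 problem whose exact version can be solved in pseudo-polynomial time. This includes spanning trees in arbitrary graphs, knapsack, matchings, and shortest paths.

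The core is a worst-case algorithm. It computes the exact Pareto set in time polynomial in the input size, in $1/\eps$, and in the number of solutions that are Pareto-optimal for some costs within relative error $\eps$ of the given ones. We then prove that after a perturbation, with high probability, this number is at most twice the size of the Pareto set, for an inverse polynomial $\eps$. Up to the use of randomness, a pseudo-polynomial exact algorithm is also necessary for the worst-case guarantee. For $s$-$t$ cuts, TSP, and polygon aggregation, we obtain algorithms that are FPT in the treewidth and, under perturbation, polynomial in the size of the output alone.
\end{abstract}

\section{Introduction}

A company that plans a fibre network wants it to be cheap to build and cheap to maintain. A cartographer who merges buildings into settlements wants shapes that add little area and have a short boundary. When criteria conflict like this, a decision is usually prepared by listing the \emph{Pareto set}, which consists of the solutions that cannot be improved in one criterion without a loss in another. This set can be exponentially large. The natural goal is therefore \emph{output-polynomial} time, that is, time polynomial in the size of the input and of the Pareto set.

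This goal has been reached for very few problems. Dynamic programs for knapsack and shortest paths are output-polynomial only in a weak sense, because they also pay for the Pareto sets of their subproblems. The difference is real. The Nemhauser--Ullmann algorithm for knapsack is not output-polynomial~\cite{NANR26}, and no algorithm for bicriteria shortest paths is, unless $\mathrm{P}=\mathrm{NP}$~\cite{BEMM17}. For spanning trees even the weak guarantee is missing~\cite{Rog20}. K\"onen, R\"oglin, and Stuck~\cite{KRS25} obtained it on graphs of small treewidth $w$. Their algorithms for spanning trees, $s$-$t$ cuts, and TSP take time $g(w)\cdot\poly(n,\pmax)$ for some function $g$, where $\pmax$ is the size of the largest Pareto set of a subproblem. Their motivation was the question of Rottmann et al.~\cite{RDHR21} whether the Pareto set of the polygon aggregation problem can be computed in an output-efficient way.

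Smoothed analysis is the standard explanation of why such algorithms work in practice. In its classical model, all coefficients receive additive noise whose magnitude is an inverse polynomial fraction of the \emph{largest} coefficient. This erases the small coefficients and makes the expected size of the Pareto set polynomial, so the question of output-sensitivity disappears. Measured data and floating-point numbers, however, typically have a \emph{relative} error, in which each number is uncertain in proportion to its own size. The following example shows that the question survives under such errors.

\begin{example}\label{ex:star}
Consider the bicriteria $s$-$t$ cut instance with vertices $s,t,h,v_1,\dots,v_k$ and edges $\{h,v_i\}$ of cost $(2\cdot10^i,10^i)$, edges $\{v_i,t\}$ of cost $(10^i,2\cdot10^i)$, and one edge $\{s,h\}$. Let every number be changed by up to $10\%$. With $h$ on the side of $s$, moving $v_i$ changes the two objectives in opposite directions, each by an amount between $0.7\cdot10^i$ and $1.3\cdot10^i$. So these $2^k$ cuts are pairwise incomparable. If $\{s,h\}$ has cost $(10^{k+1},10^{k+1})$, they form the Pareto set. If $\{s,h\}$ has cost $(1,1)$, the Pareto set consists of a single cut. Yet the dynamic program of~\cite{KRS25}, run on a decomposition of width $1$, still meets a subproblem with at least $2^{k-1}$ Pareto-optimal solutions.
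\end{example}

In this paper we show that small relative perturbations are enough to make the Pareto set computable in output-polynomial time, for all problems mentioned above. For spanning trees, no bound on the treewidth is needed.

\subsection{Our Results}

We consider 0/1 problems with a constant number $d$ of linear objectives, given by a cost matrix $c$. We require an \emph{exact oracle}, that is, a pseudo-polynomial algorithm that finds a solution of a prescribed integer weight. Let $\PP(c)$ be the Pareto set. Let $\PP_\eps(c)\supseteq\PP(c)$ be the set of solutions that are Pareto-optimal for some cost matrix within entrywise relative error $\eps$ of $c$.

Our first result is a worst-case statement (Theorem~\ref{thm:main}). For every instance of size $N$ and every $\eps$, the exact Pareto set $\PP(c)$ can be computed in time
\[
\poly(N,1/\eps)\cdot|\PP_\eps(c)|^{d+2}.
\]
The number of arithmetic operations does not depend on the magnitudes of the coefficients.

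Our second result is that $\PP_\eps(c)$ is rarely much larger than $\PP(c)$. Suppose that every coefficient of an arbitrary instance is multiplied by $1+\sigma\xi$, with independent uniform or Gaussian $\xi$. Then $|\PP_\eps(c)|\le2|\PP(c)|$ holds with probability at least $1-\gamma$, already for $\eps=\Theta(\gamma\sigma/n^2)$, where $n$ is the number of variables. With this probability, the running time is therefore
\[
\poly(N,1/\sigma,1/\gamma)\cdot|\PP(c)|^{d+2}
\]
(Theorem~\ref{thm:smooth}). The bound refers to the actual output of the perturbed instance, not to its expected size. It holds for a wide class of distributions, including discrete ones.

In Section~\ref{sec:apps} we apply these results. To our knowledge, they give the first output-polynomial guarantee for multiobjective spanning trees on general graphs in any model that allows exponentially large Pareto sets. They also cover knapsack, matchings, matroid intersection, and shortest paths. For $s$-$t$ cuts, TSP, and polygon aggregation, they replace $\pmax$ in the bounds of~\cite{KRS25} by the size of the output, and one objective may be left unperturbed. As a by-product, we show that in the classical smoothed model with all objectives perturbed, the Pareto-optimal spanning trees can be computed in expected polynomial time (Theorem~\ref{thm:classical}). The bound in~\cite{KRS25} is exponential in the treewidth.

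Finally, both hypotheses are needed for a result of this generality. The guarantee of Theorem~\ref{thm:main} implies a randomized exact oracle (Theorem~\ref{thm:converse}), and $\PP_\eps(c)$ cannot be replaced by $\PP(c)$ unless $\mathrm{P}=\mathrm{NP}$. We do not settle the worst-case complexity of the unperturbed spanning tree problem in terms of $|\PP(c)|$ or $\pmax$.

\subsection{Related Work}

The output-sensitive complexity of multiobjective problems was studied systematically by B\"okler et al.~\cite{BEMM17}. R\"oglin~\cite{Rog20} names knapsack and spanning trees as problems for which output-polynomial algorithms are not known. Papadimitriou and Yannakakis~\cite{PY00} combine rounding with an exact oracle to compute approximate Pareto sets. We use the same two ingredients. Their sets have polynomial size, however, and thus omit almost all of an exponentially large Pareto set.

In the classical smoothed model, the expected number of Pareto-optimal solutions is polynomial~\cite{RT09,MO12,BR15}. Beier and V\"ocking~\cite{BV06} linked smoothed polynomial time to pseudo-polynomial time for single-criterion problems, and R\"oglin and Teng~\cite{RT09} strengthened this to expected running times. The work closest to ours is by Ackermann et al.~\cite{ANRV07}. They use an exact oracle to compute bicriteria Pareto sets in polynomial time with high probability in the classical model; see also~\cite{RT09}. There, a single rounding of the input separates all Pareto-optimal solutions. Under relative perturbations these solutions can be exponentially many and exponentially close, so no single rounding of polynomial precision separates them.

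Measuring errors by relative changes of the input appears in the $\eps$-optimization schemes of Orlin et al.~\cite{OSS08} and in the stable instances of Bilu and Linial~\cite{BL12}, both for a single objective. In interval optimization, the members of $\PP_\eps(c)$ are called possibly efficient~\cite{IS96}, and it is standard to test a solution in the scenario most favorable to it~\cite{YKP01}. We also use Lawler's partition of the unseen solutions~\cite{Law72}. The shift of the costs in Section~\ref{sec:smooth} is in the spirit of Ta-Shma's proof of the isolation lemma~\cite{TS15}.

\section{Preliminaries}\label{sec:prelim}

Let $[i]:=\{1,\dots,i\}$, and let $d\ge1$ be a constant. An instance consists of a nonempty set $\SSS\subseteq\{0,1\}^n$ of solutions with a description of size $N\ge n$, a cost matrix $c\in\RR^{d\times n}$, and a function $f\colon\SSS\to\RR$ that can be evaluated in polynomial time. We call the elements of $[n]$ \emph{variables}. The objectives are $c_j(x):=\sum_e c_{j,e}x_e$ for $j\in[d]$, and $f$. All are minimized. Entries of $c$ may be negative or zero, so maximization is included. The function $f$ is an optional objective that is never perturbed. If there is no such objective, we set $f\equiv0$.

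A solution $y$ \emph{dominates} $x$, written $y\prec x$, if $c_j(y)\le c_j(x)$ for all $j$ and $f(y)\le f(x)$, and at least one of these inequalities is strict. The \emph{Pareto set} $\PP(c)$ is the set of solutions that are not dominated. Solutions with equal objective values are counted separately. We count additions, comparisons, and multiplications by integers at unit cost. On rational inputs, all numbers in our algorithms have polynomial bit length.

\begin{definition}
A matrix $c'$ is an \emph{$\eps$-perturbation} of $c$ if $|c'_{j,e}-c_{j,e}|\le\eps|c_{j,e}|$ for all $j$ and $e$. The set $\PP_\eps(c)$ is the union of $\PP(c')$ over all $\eps$-perturbations $c'$ of $c$.
\end{definition}

We say that $c'$ is \emph{at least as favorable to $x$} as $c$ if $c'_{j,e}\le c_{j,e}$ whenever $x_e=1$, and $c'_{j,e}\ge c_{j,e}$ whenever $x_e=0$. In this case $c'_j(y)-c'_j(x)\ge c_j(y)-c_j(x)$ for all $y$ and $j$. Hence, a solution that dominates $x$ under $c'$ also dominates it under $c$, which gives the following.

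\begin{lemma}\label{lem:favor}
If $x\in\PP(c)$ and $c'$ is at least as favorable to $x$ as $c$, then $x\in\PP(c')$.
\end{lemma}

\subsection{Exact oracles}

\begin{definition}
Given $u\in\ZZ^n$ and $\tau\in\ZZ$, an \emph{exact oracle} returns a solution $x\in\SSS$ that minimizes $f$ subject to $u\cdot x=\tau$, or reports that there is none. It is \emph{pseudo-polynomial} if it runs in time $\poly(N,\|u\|_\infty)$.
\end{definition}

One call can handle several equations and fixed variables at once.

\begin{lemma}\label{lem:oracle}
Let $u_1,\dots,u_d\in\ZZ^n$ have entries of absolute value at most $M\ge1$. One oracle call with $\|u\|_\infty\le(2nM+1)^{d+1}$ minimizes $f$ over all $x\in\SSS$ that agree with a given partial assignment and have given values $u_1\cdot x,\dots,u_d\cdot x$.
\end{lemma}

\begin{proof}
Let $u_0$ be $1$ on the variables fixed to $1$, $-1$ on those fixed to $0$, and $0$ elsewhere. Then $x$ agrees with the assignment if and only if $u_0\cdot x$ equals the number of variables fixed to $1$. All values $u_j\cdot x$ lie in $[-nM,nM]$. So for $B=2nM+1$ and $u=\sum_{j=0}^dB^ju_j$, the number $u\cdot x$ determines all of them.
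\end{proof}

For $f\equiv0$, the same encoding turns an algorithm that only decides whether $u\cdot x=\tau$ is solvable into an exact oracle, by fixing the variables one at a time. Randomized oracles can be used as well. Our algorithms make at most $2^{\bigO(n)}\poly(1/\eps)$ calls, so polynomially many repetitions per call make the total error probability negligible.

\section{Computing the Pareto set with an exact oracle}\label{sec:alg}

\begin{theorem}\label{thm:main}
For every instance and every $\eps\in(0,1/2]$, the Pareto set $\PP(c)$ can be computed with $(n/\eps)^{\bigO(d)}\cdot|\PP_\eps(c)|^{d+1}$ calls to an exact oracle, each with $\|u\|_\infty\le(n/\eps)^{\bigO(d)}$, and with $(n/\eps)^{\bigO(d)}\cdot|\PP_\eps(c)|^{d+2}$ further operations and evaluations of $f$.
\end{theorem}

The algorithm grows a set $K\subseteq\PP_\eps(c)$ until it can certify that $K$ contains the Pareto set. The oracle resolves only polynomially many values at a time, so we must choose carefully where to use this precision. We compare two solutions relative to the largest coefficient on which they differ. For $j\in[d]$ let
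\[
m_j(x,y):=\max\{|c_{j,e}|\mid x_e\ne y_e\},\qquad m_j(x,x):=0 .
\]
This function is symmetric and satisfies $m_j(x,z)\le\max\{m_j(x,y),m_j(y,z)\}$. In particular,
\begin{equation}\label{eq:ultra}
m_j(x,y)<m_j(y,z)\quad\text{implies}\quad m_j(x,z)=m_j(y,z).
\end{equation}
For $\alpha>0$ we say that $y$ \emph{dominates $x$ with margin $\alpha$}, written $y\prec_\alpha x$, if
\[
y\prec x\qquad\text{and}\qquad c_j(y)+\alpha\, m_j(x,y)\le c_j(x)\ \text{ for all }j\in[d].
\]
Clearly $y\prec_\beta x$ implies $y\prec_\alpha x$ for $\alpha\le\beta$. We give the proofs of the following three lemmas in Appendix~\ref{apx:alg}.

\begin{lemma}\label{lem:margin}
The relation $\prec_\alpha$ is transitive. If no $y\in\SSS$ satisfies $y\prec_\eps x$, then $x\in\PP_\eps(c)$.
\end{lemma}

The algorithm has two subroutines. We fix $\kappa:=\eps/(4dn)$ and $M:=\lceil n/\kappa\rceil$.

\smallskip
\noindent
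$\Rep(K)$: Let $\emptyset\ne K\subseteq\SSS$. For each $j\in[d]$, fix an order of the variables by non-increasing $|c_{j,e}|$. The \emph{$j$-word} of a solution lists its entries in this order. A \emph{$j$-exit} is a nonempty 0/1-string that is not a prefix of the $j$-word of any member of $K$, although each of its proper prefixes is. A $j$-exit of length $p$ assigns values to the first $p$ variables of the $j$-th order. Its \emph{scale} is the value $|c_{j,e}|$ of the last of these variables.

We go through all choices of one $j$-exit for every $j\in[d]$ such that no two of them assign different values to a variable. Let $\mu_j$ be the scale of the chosen $j$-exit. We set
\[
u_{j,e}:=\Big\lfloor\frac{n\,c_{j,e}}{\kappa\,\mu_j}\Big\rfloor
\]
if $\mu_j>0$ and the $j$-exit leaves $e$ unassigned, and $u_{j,e}:=0$ otherwise. Then $|u_{j,e}|\le M$. For every $\tau\in\{-nM,\dots,nM\}^d$, we use Lemma~\ref{lem:oracle} to minimize $f$ over the solutions that agree with all $d$ exits and satisfy $u_j\cdot x=\tau_j$ for all $j$. We return the set $R(K)$ of all solutions found.

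\begin{lemma}\label{lem:rep}
$\Rep(K)$ makes at most $(n|K|(2nM+1))^d$ oracle calls, and $R(K)\subseteq\SSS\setminus K$. Every $x\in\SSS\setminus K$ has a \emph{representative} $x'\in R(K)$ such that $f(x')\le f(x)$ and, for all $z\in K$ and $j\in[d]$,
\[
m_j(x',z)=m_j(x,z)\qquad\text{and}\qquad|c_j(x')-c_j(x)|\le\kappa\,m_j(x,z).
\]
\end{lemma}

The second subroutine turns any solution into a member of $\PP_\eps(c)$. Applying improvements in an arbitrary order could take exponentially many steps, as in a binary counter. We therefore work from large coefficients to small ones. We also raise the required margin over time, so that rounding errors cannot reopen a scale that has been finished.

\smallskip
\noindent
$\Imp(y)$: A \emph{phase} is a pair $(j,\mu)$, where $j\in[d]$ and $\mu>0$ is one of the values $|c_{j,e}|$. We order the phases by increasing $j$, and for equal $j$ by decreasing $\mu$. We number them $1,\dots,L$, where $L\le dn$, and set $\alpha_t:=\eps/2+(t-1)\kappa$. Note that $\alpha_{L+1}\le\eps$.
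\begin{enumerate}
\item For $t=1,\dots,L$, let $(j,\mu)$ be the $t$-th phase. As long as $R(\{y\})$ contains a solution $z$ with $z\prec_{\alpha_t}y$ and $m_j(z,y)=\mu$, replace $y$ by $z$.
\item Among $y$ and all $z\in R(\{y\})$ with $m_1(z,y)=\dots=m_d(z,y)=0$, return one with the smallest value of $f$, preferring $y$ in case of a tie.
\end{enumerate}

\begin{lemma}\label{lem:improve}
$\Imp(y)$ returns a solution $y^*\in\PP_\eps(c)$ with $y^*=y$ or $y^*\prec_{\eps/2}y$. It calls $\Rep$ at most $\bigO(dn^2/\eps)$ times, always on a single solution.
\end{lemma}

\smallskip
\noindent
$\Main$: We obtain some $x_0\in\SSS$ from the oracle and set $K:=\{\Imp(x_0)\}$. As long as $R(K)$ contains a solution $x$ such that no $z\in K$ satisfies $z\prec_{\eps/2}x$, we add $\Imp(x)$ to $K$. In the end we output the members of $K$ that are not dominated by another member.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
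Every iteration adds a new element to $K$. Indeed, the added solution either equals $x$, which is not in $K$, or it dominates $x$ with margin $\eps/2$, which no member of $K$ does. By Lemma~\ref{lem:improve}, we always have $K\subseteq\PP_\eps(c)$. So there are at most $|\PP_\eps(c)|$ iterations.

Consider the final set $K$ and any $x\in\SSS\setminus K$, with representative $x'\in R(K)$. Since the loop has ended, some $z\in K$ satisfies $z\prec_{\eps/2}x'$. By Lemma~\ref{lem:rep}, we have $f(z)\le f(x')\le f(x)$ and, for all $j$,
\[
c_j(z)\le c_j(x')-\frac\eps2\,m_j(x',z)\le c_j(x)-\Big(\frac\eps2-\kappa\Big)m_j(x,z)\le c_j(x).
\]
If $m_j(x,z)>0$ for some $j$, then the last inequality is strict for this $j$. Otherwise $m_j(x',z)=0$ and hence $c_j(z)=c_j(x')$ for all $j$, so $z\prec x'$ forces $f(z)<f(x')\le f(x)$. In both cases $z\prec x$. This shows $\PP(c)\subseteq K$. Every dominated solution is dominated by a Pareto-optimal one, so the output is exactly $\PP(c)$.

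We have $M=\bigO(dn^2/\eps)$. By Lemmas~\ref{lem:rep} and~\ref{lem:improve}, one iteration makes $(n/\eps)^{\bigO(d)}|K|^d$ oracle calls, and it compares each returned solution with at most $|K|$ others. The floors can be computed by binary search. The bound on $\|u\|_\infty$ follows from Lemma~\ref{lem:oracle}.
\end{proof}

\section{Relative perturbations}\label{sec:smooth}

We now let the entries of $c$ be independent random variables, while $\SSS$ and $f$ are fixed.

\begin{definition}
Let $\phi\ge1$. A random variable is \emph{relatively $\phi$-smooth} if it is the constant $0$ or has a density $g$ with $|t|\cdot g(t)\le\phi$ for all $t\in\RR$.
\end{definition}

This property does not change when the variable is multiplied by a constant. For every $a\in\RR$ and $\sigma\in(0,1]$, the variable $a(1+\sigma\xi)$ is relatively $(2/\sigma)$-smooth if $\xi$ is uniform on $[0,1]$ or standard Gaussian. The classical model, in which each coefficient lies in $[-1,1]$ and has a density bounded by $\phi$, is a special case.

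\begin{theorem}\label{thm:smooth}
For every problem with a pseudo-polynomial exact oracle, there is an algorithm that always outputs $\PP(c)$ and has the following property. If the entries of $c$ are independent and relatively $\phi$-smooth, then for every $\gamma\in(0,1)$ its running time is at most $\poly(N,\phi,1/\gamma)\cdot|\PP(c)|^{d+2}$ with probability at least $1-\gamma$.
\end{theorem}

The proof needs only a weak form of anti-concentration. We call a random variable $Z$ \emph{$(\eps,\theta)$-spread} if it is the constant $0$ or if $\Pr[\,|Z-t|\le\eps|t|\,]<\theta$ for every $t\in\RR$.

\begin{lemma}\label{lem:ratio}
If the entries of $c$ are independent and $(\eps,\theta)$-spread, then
\[
\Pr\big[\,|\PP_\eps(c)|>2\,|\PP(c)|\,\big]\le2dn(n+3)\,\theta .
\]
\end{lemma}

Each $x\in\PP_\eps(c)$ becomes Pareto-optimal when the costs are shifted slightly in its favor, and this shift hardly changes their distribution. That observation compares the expected sizes of the two sets. It is not enough for us, because both expectations may be dominated by rare instances with huge Pareto sets. We therefore compare the expected logarithms of the sizes. The proof is in Appendix~\ref{apx:smooth}.

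\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We run the algorithm of Theorem~\ref{thm:main} for $\eps=2^{-1},2^{-2},\dots$ in parallel, and give the $i$-th copy a $2^{-i}$ fraction of the steps. We stop as soon as one copy has finished. Its output is $\PP(c)$.

For $\eps\le1/2$, a relatively $\phi$-smooth variable is $(\eps,3\phi\eps)$-spread, because $\phi\ln\frac{1+\eps}{1-\eps}<3\phi\eps$. Let $\eps$ be the largest power of two that is at most $\gamma/(6dn(n+3)\phi)$. By Lemma~\ref{lem:ratio}, we have $|\PP_\eps(c)|\le2|\PP(c)|$ with probability at least $1-\gamma$. In this case the copy for $\eps$ finishes within the claimed time.
\end{proof}

Lemma~\ref{lem:ratio} also applies to discrete noise, so an algorithm can perturb its own input.

\begin{corollary}\label{cor:discrete}
Consider a problem with a pseudo-polynomial exact oracle. Given any rational cost matrix $a$ and rational $\sigma,\gamma\in(0,1)$, a randomized algorithm computes a $\sigma$-perturbation $c$ of $a$ together with its exact Pareto set. With probability at least $1-\gamma$, it takes time $\poly(N,1/\sigma,1/\gamma)\cdot|\PP(c)|^{d+2}$.
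\end{corollary}

\begin{proof}
Let $k=\lceil4dn(n+3)/\gamma\rceil$ and $\eps=\sigma/(9k)$. Set $c_{j,e}=a_{j,e}(1+\sigma i_{j,e}/k)$, with independent uniform $i_{j,e}\in[k]$. Let $a_{j,e}\ne0$. If the interval $[t-\eps|t|,t+\eps|t|]$ contains a possible value of $c_{j,e}$, then $|t|\le4|a_{j,e}|$. Its length is then smaller than $\sigma|a_{j,e}|/k$, so it contains only one such value. Hence all entries are $(\eps,2/k)$-spread. Now apply Lemma~\ref{lem:ratio} and Theorem~\ref{thm:main}.
\end{proof}

In the classical model, the same shift also bounds the expected running time. The proof is in Appendix~\ref{apx:classical}.

\begin{theorem}\label{thm:classical}
Consider a problem with $f\equiv0$ and a pseudo-polynomial exact oracle. If the entries of $c$ are independent, lie in $[-1,1]$, and have densities bounded by a known $\phi\ge1$, then $\PP(c)$ can be computed in expected time $\poly(N,\phi)$.
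\end{theorem}

\section{Applications}\label{sec:apps}

\subsection{Multiobjective MST}

For nonnegative integer edge weights $u$, the number of spanning trees of weight $\tau$ is the coefficient of $X^\tau$ in a cofactor of the Laplacian with edge weights $X^{u_e}$. This gives a deterministic pseudo-polynomial exact oracle for $f\equiv0$~\cite{BP87}. Negative weights can be shifted, since all spanning trees have the same number of edges.

\begin{corollary}\label{cor:mst}
For any connected graph with $n$ edges and $d$ linear objectives, the set of Pareto-optimal spanning trees can be computed
\begin{itemize}
\item in time $(n/\eps)^{\bigO(d)}\cdot|\PP_\eps(c)|^{d+2}$, for all costs and every $\eps\in(0,1/2]$,
\item in time $\poly(n,\phi,1/\gamma)\cdot|\PP(c)|^{d+2}$ with probability at least $1-\gamma$, if the costs are independent and relatively $\phi$-smooth,
\item in expected time $\poly(n,\phi)$, in the model of Theorem~\ref{thm:classical}.
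\end{itemize}
\end{corollary}

\subsection{Knapsack, matchings, and shortest paths}

For the multiobjective knapsack problem, where $\SSS=\{0,1\}^n$, and for paths in acyclic digraphs, the textbook dynamic program is a pseudo-polynomial exact oracle for every linear $f$. Thus Theorems~\ref{thm:main} and~\ref{thm:smooth} apply, with one objective left unperturbed. For instance, bicriteria knapsack is output-polynomial if only the weights, or only the profits, are perturbed.

For $f\equiv0$, randomized pseudo-polynomial exact oracles are known for perfect matchings and for common bases of two linear matroids~\cite{MVV87,CGM92}. This also covers shortest $s$-$t$ paths in arbitrary digraphs with positive costs. Delete all arcs that enter $s$ or leave $t$. Let $\SSS$ consist of the vertex-disjoint unions of an $s$-$t$ path and any number of cycles. These correspond to the perfect matchings of the bipartite graph that has an edge $v^+w^-$ for every arc $(v,w)$, and an edge $v^+v^-$ of weight $0$ for every $v\notin\{s,t\}$. Under every $\eps$-perturbation the costs remain positive, so a solution with a cycle is dominated by its own path. Hence $\PP(c)$ and $\PP_\eps(c)$ are those of the path problem.

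\subsection{Bounded treewidth and polygon aggregation}

Given a nice tree decomposition of width $w$, the algorithms of~\cite{KRS25} compute Pareto sets in time $2^w\poly(N,\pmax)$ for $s$-$t$ cuts and in time $w^{\bigO(w)}\poly(N,\pmax)$ for TSP. For a linear $f$, we run them with the three objectives $u$, $-u$, and $f$, and keep one solution per cost vector. Every subproblem then keeps at most one solution per value of $u$, so $\pmax\le2n\|u\|_\infty+1$. The result contains a minimizer of $f$ for every attainable value of $u$, which gives an exact oracle.

In polygon aggregation~\cite{RDHR21}, a set of triangles is to be selected so that area and perimeter are small. We take the triangles as variables, the area as $c_1$, and the perimeter as $f$. The perimeter is the cost of an $s$-$t$ cut in the triangle adjacency graph extended by $s$ and $t$. The oracle weight of a triangle is placed on its edge to $t$.

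\begin{corollary}\label{cor:tw}
Given a nice tree decomposition of width $w$, the Pareto set can be computed in time $g(w)\cdot\poly(N,1/\eps)\cdot|\PP_\eps(c)|^{d+2}$, where $g(w)=2^w$ for $s$-$t$ cuts and polygon aggregation, and $g(w)=w^{\bigO(w)}$ for TSP. One additional linear objective may be exempt from perturbation. In particular, if the triangle areas are independent and relatively $\phi$-smooth, polygon aggregation can be solved in time $2^w\cdot\poly(N,\phi,1/\gamma)\cdot|\PP(c)|^3$ with probability at least $1-\gamma$.
\end{corollary}

\subsection{Limits of the approach}

The set $\PP_\eps(c)$ in Theorem~\ref{thm:main} cannot be replaced by $\PP(c)$ unless $\mathrm{P}=\mathrm{NP}$. We recall the idea from~\cite{BEMM17}. Take a subset sum instance $a_1,\dots,a_k$ with total $A$ and target $0<\tau<A$. Connect $s$ to $t$ by a chain of $k$ pairs of parallel arcs with costs $(a_i,0)$ and $(0,a_i)$. Add two direct arcs with costs $(\tau+\frac12,0)$ and $(0,A-\tau+\frac12)$. The Pareto set consists of just these two arcs if and only if the instance has no solution.

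The oracle is needed as well. The following theorem is proved in Appendix~\ref{apx:converse}.

\begin{theorem}\label{thm:converse}
Let $d=2$ and $f\equiv0$, and consider any class of solution sets $\SSS$. Suppose that some algorithm computes $\PP(c)$, for all rational $c$ and $\eps$, in time polynomial in the input length, $1/\eps$, and $|\PP_\eps(c)|$. Then the class has a randomized pseudo-polynomial exact oracle.
\end{theorem}

On general graphs, the exact versions of $s$-$t$ cut and TSP are NP-hard already for 0/1 weights, by reductions from maximum cut and Hamiltonian cycle. So unless $\mathrm{NP}=\mathrm{RP}$, these two problems need a restriction such as bounded treewidth, while spanning trees do not.

\section{Conclusions}

For every problem with a pseudo-polynomial exact oracle, the Pareto set can be computed in time polynomial in the number of solutions that are Pareto-optimal up to a small relative error in the data. After a small relative perturbation, this number is at most twice the size of the Pareto set with high probability. Instances on which output-polynomial time fails are therefore fragile, even when their coefficients span many orders of magnitude.

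We have not optimized the polynomial factors, and we make no claim about performance in practice. Three questions seem worth pursuing. Can the dependence on the output size be made linear for two objectives? Does Theorem~\ref{thm:smooth} hold for the expected running time divided by a power of the output size? And does the unperturbed spanning tree problem admit an algorithm that is polynomial in the size of the largest Pareto set of a minor?

\appendix

\section{Proofs of Lemmas in Section~\ref{sec:alg}}\label{apx:alg}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
Let $z\prec_\alpha y\prec_\alpha x$. Then $z\prec x$, and for every $j$,
\[
c_j(z)+\alpha\,m_j(x,z)\le c_j(z)+\alpha\,m_j(y,z)+\alpha\,m_j(x,y)\le c_j(x).
\]
This proves transitivity.

For the second claim, let $c'_{j,e}=c_{j,e}-\eps|c_{j,e}|$ if $x_e=1$, and $c'_{j,e}=c_{j,e}+\eps|c_{j,e}|$ if $x_e=0$. This is an $\eps$-perturbation of $c$. For all $y$ and $j$ it satisfies
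\[
c'_j(y)-c'_j(x)=c_j(y)-c_j(x)+\eps\sum_{e\colon x_e\ne y_e}|c_{j,e}|\ \ge\ c_j(y)-c_j(x)+\eps\,m_j(x,y).
\]
So a solution $y$ that dominates $x$ under $c'$ satisfies $y\prec_\eps x$ under $c$. By assumption there is no such $y$, and hence $x\in\PP(c')\subseteq\PP_\eps(c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Every $j$-exit arises from a prefix of the $j$-word of a member of $K$ by flipping its last letter. So there are at most $n|K|$ of them, which gives the bound on the number of calls. The $1$-word of every returned solution starts with a $1$-exit, so no returned solution lies in $K$.

Let $x\in\SSS\setminus K$. For each $j$, take the shortest prefix of the $j$-word of $x$ that is not a prefix of the $j$-word of a member of $K$. This is a $j$-exit, and $x$ agrees with all $d$ of these exits. Consider the oracle call for these exits and the targets $\tau_j=u_j\cdot x$. It returns a solution $x'$ that agrees with the same exits and satisfies $f(x')\le f(x)$ and $u_j\cdot x'=u_j\cdot x$ for all $j$.

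Fix $j\in[d]$ and $z\in K$, and let $p$ be the length of the $j$-exit. The $j$-word of $z$ differs from this exit at some position. The first such position is at most $p$. It is also the first position at which $z$ differs from $x$, and the first at which $z$ differs from $x'$. The variables are sorted by non-increasing $|c_{j,e}|$, so
\[
m_j(x,z)=m_j(x',z)\ge\mu_j .
\]
It remains to show $|c_j(x')-c_j(x)|\le\kappa\mu_j$. The solutions $x$ and $x'$ differ only in variables after position $p$, and these have $|c_{j,e}|\le\mu_j$. If $\mu_j=0$, we are done. Otherwise these variables satisfy $c_{j,e}=(\kappa\mu_j/n)\,u_{j,e}+r_e$ with $0\le r_e<\kappa\mu_j/n$. Since $u_j\cdot x'=u_j\cdot x$, we get
\[
|c_j(x')-c_j(x)|=\Big|\sum_{e\text{ after }p}r_e\,(x'_e-x_e)\Big|\le\kappa\mu_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
We regard step~2 as phase $L+1$. Every replacement of $y$ by $z$ in phase $t$ satisfies $z\prec_{\alpha_t}y$. For $t=L+1$ this holds because all $m_j(z,y)$ are zero and $f(z)<f(y)$. By transitivity, the result $y^*$ equals the input or dominates it with margin $\eps/2$.

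In phase $(j,\mu)$, only variables with $|c_{j,e}|\le\mu$ change. So $c_j(y)$ can drop by at most $n\mu$ during the whole phase. Every replacement lowers it by at least $\eps\mu/2$. Hence the phase has at most $2n/\eps$ replacements, which gives the bound on the number of calls.

It remains to show $y^*\in\PP_\eps(c)$. We call a phase $(j,\mu)$ \emph{$\alpha$-closed for $y$} if no $z\in\SSS$ satisfies both $z\prec_\alpha y$ and $m_j(z,y)=\mu$. We claim the following invariant.
\begin{quote}
Throughout phase $t\in[L+1]$, the phases $1,\dots,t-1$ are $\alpha_t$-closed for the current solution.
\end{quote}
For $t=1$ there is nothing to show.

First, a replacement of $y$ by $y'$ in phase $t$ preserves the invariant. Let $(j,\mu)$ be an earlier phase. All phases $(j,\mu')$ with $\mu'\ge\mu$ are earlier than $t$ as well, so they are $\alpha_t$-closed for $y$. Since $y'\prec_{\alpha_t}y$, this implies $m_j(y',y)<\mu$. Suppose that some $z\in\SSS$ satisfied $z\prec_{\alpha_t}y'$ and $m_j(z,y')=\mu$. Then $z\prec_{\alpha_t}y$ by transitivity, and $m_j(z,y)=\mu$ by~\eqref{eq:ultra}. This contradicts the invariant for $y$.

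Second, the invariant carries over from phase $t\le L$ to phase $t+1$. Let $(j,\mu)$ be phase $t$, and let $y$ be the solution at its end. The earlier phases remain closed for the larger margin $\alpha_{t+1}=\alpha_t+\kappa$. Suppose that some $z\in\SSS$ satisfied $z\prec_{\alpha_{t+1}}y$ and $m_j(z,y)=\mu$. Then $z\ne y$, so $z$ has a representative $z'\in R(\{y\})$. It satisfies $f(z')\le f(z)\le f(y)$ and, for all $i\in[d]$,
\[
c_i(z')+\alpha_t\,m_i(z',y)\le c_i(z)+(\kappa+\alpha_t)\,m_i(z,y)\le c_i(y).
\]
Since $m_j(z',y)=\mu>0$, we have $c_j(z')<c_j(y)$. Thus $z'\prec_{\alpha_t}y$, and the phase would not have ended. This proves the invariant.

As $\alpha_{L+1}\le\eps$, all $L$ phases are $\eps$-closed for $y^*$. Suppose that $z\prec_\eps y^*$ for some $z\in\SSS$. Then $m_j(z,y^*)=0$ for all $j$, and therefore $f(z)<f(y^*)$. Let $y$ be the solution before step~2. We have $m_j(y,y^*)=0$ and hence $m_j(z,y)=0$ for all $j$. Moreover $z\ne y$, because $f(y)\ge f(y^*)$. The representative $z'\in R(\{y\})$ of $z$ is thus a candidate in step~2, and $f(z')\le f(z)<f(y^*)$. This contradicts the choice of $y^*$. So no such $z$ exists, and $y^*\in\PP_\eps(c)$ by Lemma~\ref{lem:margin}.
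\end{proof}

\section{Proof of Lemma~\ref{lem:ratio} in Section~\ref{sec:smooth}}\label{apx:smooth}

We may assume $\theta<1/2$. Let $q_{j,e}\colon(0,1)\to\RR$ be the quantile function of $c_{j,e}$. It is non-decreasing, and it maps a uniform random number to a variable distributed like $c_{j,e}$. So we may write $c=q(U)$, where $U$ is uniform on $\Omega:=(0,1)^{d\times n}$ and $q$ acts entrywise. We abbreviate $\PP[U]:=\PP(q(U))$.

Let $\Omega':=(\theta,1-\theta)^{d\times n}$. The set $\Omega\setminus\Omega'$ has volume at most $2dn\theta$. For $U\in\Omega'$ and $x\in\SSS$, define $U^x\in\Omega$ by
\[
U^x_{j,e}:=\begin{cases}U_{j,e}-\theta&\text{if }x_e=1,\\U_{j,e}+\theta&\text{if }x_e=0,\end{cases}
\qquad\text{and let}\qquad Q(U):=\{x\in\SSS\mid x\in\PP[U^x]\}.
\]
We need two inclusions for $U\in\Omega'$. The first is
\begin{equation}\label{eq:inclA}
\PP[V]\subseteq Q(U)\qquad\text{whenever }\|V-U\|_\infty\le\theta .
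\end{equation}
Indeed, for $x\in\PP[V]$, the matrix $q(U^x)$ is at least as favorable to $x$ as $q(V)$. So $x\in\PP[U^x]$ by Lemma~\ref{lem:favor}. The second inclusion is
\begin{equation}\label{eq:inclB}
\PP_\eps(q(U))\subseteq Q(U).
\end{equation}
To see this, consider one entry, with $s=U_{j,e}$ and $t=q_{j,e}(s)$. We claim that
\[
q_{j,e}(s+\theta)\ge t+\eps|t|\qquad\text{and}\qquad q_{j,e}(s-\theta)\le t-\eps|t| .
\]
This is trivial if the entry is the constant $0$. Otherwise, if one of the two inequalities failed, then $q_{j,e}$ would map an interval of length $\theta$ into $[t-\eps|t|,t+\eps|t|]$. This is impossible for an $(\eps,\theta)$-spread variable. So $q(U^x)$ is at least as favorable to $x$ as every $\eps$-perturbation of $q(U)$, and~\eqref{eq:inclB} follows from Lemma~\ref{lem:favor}.

Let $h(k):=1+\ln k$. The function $h(k)/k$ is non-increasing for $k\ge1$. By~\eqref{eq:inclA}, we have $1\le|\PP[U^x]|\le|Q(U)|$ for every $x\in\SSS$. Therefore
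\[
h(|Q(U)|)=\sum_{x\in Q(U)}\frac{h(|Q(U)|)}{|Q(U)|}\le\sum_{x\in\SSS}\mathbf 1\big[x\in\PP[U^x]\big]\cdot\frac{h(|\PP[U^x]|)}{|\PP[U^x]|}.
\]
We integrate over $\Omega'$. For each fixed $x$, the map $U\mapsto U^x$ is a translation that sends $\Omega'$ into $\Omega$. Hence
\[
\int_{\Omega'}h(|Q(U)|)\,dU\le\int_\Omega\ \sum_{x\in\PP[V]}\frac{h(|\PP[V]|)}{|\PP[V]|}\,dV=\int_\Omega h(|\PP[V]|)\,dV .
\]
We subtract $\int_{\Omega'}h(|\PP[U]|)\,dU$ from both sides and use $|\PP[V]|\le2^n$. This gives
\[
\int_{\Omega'}\ln\frac{|Q(U)|}{|\PP[U]|}\,dU\le\int_{\Omega\setminus\Omega'}h(|\PP[V]|)\,dV\le2dn\theta\,(1+n\ln2).
\]
The integrand on the left is nonnegative by~\eqref{eq:inclA}. By Markov's inequality, the set of $U\in\Omega'$ with $|Q(U)|>2|\PP[U]|$ has volume at most $2dn\theta\,(n+1/\ln2)$. Adding the volume of $\Omega\setminus\Omega'$ and using~\eqref{eq:inclB}, we obtain
\[
\Pr\big[\,|\PP_\eps(c)|>2|\PP(c)|\,\big]\le2dn\theta\,(n+1+1/\ln2)\le2dn(n+3)\,\theta .
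\]
This proves the lemma.\qed

\section{Expected polynomial time in the classical model}\label{apx:classical}

This appendix and the next use the following result.

\begin{theorem}[Moitra and O'Donnell~\cite{MO12}]\label{thm:mo}
Let $d$ be constant, let $\SSS\subseteq\{0,1\}^n$ be arbitrary, and let $f\equiv0$. If the entries of $c$ are independent, lie in $[-1,1]$, and have densities bounded by $\phi$, then $\Ex|\PP(c)|=\bigO(n^{2d}\phi^{d(d+1)/2})$.
\end{theorem}

Their theorem allows one further arbitrary objective. Almost surely no two solutions have the same cost vector, so adding that objective can only enlarge the Pareto set.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Let $\theta=1/(dn)$, $\delta=\theta/\phi$, and $\rho=\delta/(2n)$. Set $u_{j,e}=\lfloor c_{j,e}/\rho\rfloor$. For all $x$ and $j$ we have
\[
\rho\,(u_j\cdot x)\le c_j(x)<\rho\,(u_j\cdot x+n).
\]
With $\poly(n,\phi)$ oracle calls we find all attainable vectors $(u_1\cdot x,\dots,u_d\cdot x)$. Call a solution $x$ \emph{live} if there is no $y\in\SSS$ with $u_j\cdot y+n\le u_j\cdot x$ for all $j$. This property depends only on the vector of $x$. A solution that is not live is dominated.

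We list all live solutions by backtracking over the variables. By Lemma~\ref{lem:oracle}, this takes $\bigO(n)$ calls per solution. We then remove the dominated ones by the algorithm of Kung et al.~\cite{KLP75}, which needs $\bigO(\Lambda\log^d(2\Lambda))$ time for $\Lambda$ vectors. If $\Lambda\le2^n$ is the number of live solutions, the total time is $\poly(N,\phi)\cdot\Lambda$. It remains to bound $\Ex\Lambda$.

Let $x$ be live and $y\ne x$. For some $j$ we have $u_j\cdot y+n>u_j\cdot x$, and hence $c_j(y)>c_j(x)-\delta$. Suppose that $c'$ arises from $c$ by moving every entry by at least $\delta$ in the direction favorable to $x$. Then $c'_j(y)>c'_j(x)$. So $x\in\PP(c')$.

Write $c=q(U)$ as in Appendix~\ref{apx:smooth}. Extend each quantile function by $q_{j,e}(s)=-1+s/\phi$ for $s\le0$ and $q_{j,e}(s)=1+(s-1)/\phi$ for $s\ge1$. The bound on the densities gives
\[
q_{j,e}(b)-q_{j,e}(a)\ge(b-a)/\phi\qquad\text{for all }a<b.
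\]
Now $U^x$ is defined for all $U\in\Omega$, and it lies in $\Omega^+:=(-\theta,1+\theta)^{d\times n}$. Every entry of $q(U^x)$ differs from that of $q(U)$ by at least $\delta$, in the direction favorable to $x$. So every live $x$ lies in $\PP[U^x]$, and
\[
\Ex\Lambda\le\sum_{x\in\SSS}\int_\Omega\mathbf 1\big[x\in\PP[U^x]\big]\,dU\le\int_{\Omega^+}|\PP[V]|\,dV=(1+2\theta)^{dn}\cdot\Ex\,|\PP[V]|,
\]
where $V$ is uniform on $\Omega^+$. The factor $(1+2\theta)^{dn}$ is at most $e^2$. The entries of $q(V)$ are independent, lie in $[-2,2]$, and have densities bounded by $\phi$. Theorem~\ref{thm:mo}, applied to $q(V)/2$, yields $\Ex\Lambda=\poly(n,\phi)$.
\end{proof}

\section{Necessity of an exact oracle}\label{apx:converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $u\in\ZZ^n$ and $\tau\in\ZZ$ be given, and let $W=\|u\|_\infty+1$. Choose all entries of $c$ independently and uniformly from the intervals
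\[
c_{1,e}\in\Big[u_e+\frac1{4n},\,u_e+\frac1{2n}\Big],\qquad c_{2,e}\in\Big[-u_e+\frac1{4n},\,-u_e+\frac1{2n}\Big].
\]
All entries have density $4n$ and absolute value between $1/(4n)$ and $W$. So they are relatively $4nW$-smooth, and Theorem~\ref{thm:mo} applies to $c/W$. It gives $\Ex|\PP(c)|\le p$ for a known $p=\poly(n,W)$. By Markov's inequality and Lemma~\ref{lem:ratio}, there is a known $\eps\le1/2$ with $1/\eps=\poly(n,W)$ such that $|\PP_\eps(c)|\le20p$ holds with probability at least $4/5$.

Let $b=\lceil\log_2(3/\eps)\rceil$, and obtain $\hat c$ by rounding every entry of $c$ down to a multiple of $2^{-b}/(4n)$. The matrix $\hat c$ can be sampled directly with $b$ random bits per entry, and its entries lie in the same intervals. It is an $(\eps/3)$-perturbation of $c$. Therefore every $(\eps/3)$-perturbation of $\hat c$ is an $\eps$-perturbation of $c$, and $\PP_{\eps/3}(\hat c)\subseteq\PP_\eps(c)$. We run the given algorithm on $\hat c$ and $\eps/3$, and abort it if it exceeds its time bound for $|\PP_{\eps/3}(\hat c)|=20p$. This takes time $\poly(N,W)$, and with probability at least $4/5$ we obtain $\PP(\hat c)$.

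Suppose that $u\cdot x=\tau$ for some $x\in\SSS$. Some $y\in\PP(\hat c)$ is at least as good as $x$ in both objectives. It satisfies
\[
u\cdot y\le\hat c_1(y)\le\hat c_1(x)\le\tau+\tfrac12\qquad\text{and}\qquad-u\cdot y\le\hat c_2(y)\le\hat c_2(x)\le-\tau+\tfrac12 .
\]
Since $u\cdot y$ is an integer, it equals $\tau$. So it suffices to search $\PP(\hat c)$ for a solution of weight $\tau$.
\end{proof}

\end{document}
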